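\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{proposition}{section}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Bl}{Bl}
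\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Deformation classes of perfect obstruction theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify projective Deligne--Mumford stacks with an embeddable perfect obstruction theory, up to deformation and torsion. The virtual Chern numbers of the fixed stacks of finite groups are a complete system of invariants.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

A problem in virtual enumerative geometry begins with a proper Deligne--Mumford stack $X$ and a perfect obstruction theory on it \cite{LT,BF,Wise}. These determine a virtual fundamental class $[X]^{\vir}$, whose value lies in the fact that its integrals do not change when $X$ and its obstruction theory are deformed. One may ask for a converse. What are \emph{all} of the deformation invariants of a stack with a perfect obstruction theory? When can one such stack be deformed into another?

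The virtual class is not enough, even together with the Chern classes of the virtual tangent bundle $T$. For example, $B\mu_2$ with the sign representation as its obstruction bundle has virtual dimension $-1$, but it cannot be deformed to the empty stack. More invariants come from the stabilizers. For a finite group $G$, let $X^G$ be the stack of points $x$ of $X$ equipped with an injection $G\to\Aut(x)$. It inherits a perfect obstruction theory, and on it $T$ decomposes as $\sum_\rho T_\rho\otimes\rho$, with $\rho$ running through the irreducible representations of $G$. If $f:X\to S$ is a morphism to a projective scheme, we record the Chern classes of the $T_\rho$ in the generating function
\begin{equation}\label{eqn:chi}
\chi_G(X)=f_*\Bigl(\prod_\rho b_\rho(-T_\rho)\cap[X^G]^{\vir}\Bigr)\in A_*(S)\otimes B_G .
\end{equation}
Here $b_\rho$ is the multiplicative characteristic class whose value on a line bundle $L$ is $\sum_{i\ge0}b_{\rho,i}\,c_1(L)^i$. The $b_{\rho,i}$ are indeterminates, except that $b_{1,0}=1$ for the trivial representation, and $B_G=\bQ[b_{\rho,i}][b_{\rho,0}^{-1}]$.

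We show that, up to torsion, nothing else survives deformation. The ground field is algebraically closed of characteristic zero. By a \emph{virtual stack} we mean a projective Deligne--Mumford stack with a perfect obstruction theory that comes from an embedding in a smooth Deligne--Mumford stack (Definition~\ref{def:virtual}). Zero loci of sections of vector bundles and moduli spaces of stable maps are examples.

\begin{theorem*}
The deformation classes of virtual stacks over $S$ form a group $D(S)$ under disjoint union, and the $\chi_G$ induce an isomorphism
\begin{equation*}
D(S)\otimes\bQ\ \xrightarrow{\ \sim\ }\ \bigoplus_G A_*(S)\otimes B_G^{\Aut(G)},
\end{equation*}
where $G$ runs through the isomorphism classes of finite groups.

In particular, $\chi_G(X)=\chi_G(X')$ for all $G$ if and only if, for some $m\ge1$, the union of $m$ copies of $X$ can be deformed into the union of $m$ copies of $X'$. The deformations may be chosen so that every stabilizer that occurs is a subgroup of a stabilizer of $X$ or $X'$. If $S$ is a point, $m$ may be chosen to divide a power of $\prod|G|\,|\Aut(G)|$, the product being taken over these subgroups.
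\end{theorem*}
\noindent This is the combination of Corollary~\ref{cor:group} and Proposition~\ref{prop:main}.

Two consequences are drawn in Section~\ref{sec:class}. First, every additive deformation invariant with rational values, however it is defined, is given by a universal formula of Kawasaki's type, as a sum of virtual integrals over the stacks $X^G$. Non-abelian groups cannot be left out of such formulas. Second, we determine exactly when an obstruction theory can be removed by deformation, in the sense that the class of $X$ is a rational combination of classes of smooth unobstructed stacks.

The idea that a virtual class should be a cobordism class goes back to Kontsevich \cite{Kon}. For schemes, virtual Chern numbers were studied by Fantechi and G\"ottsche \cite{FG}, and Shen \cite{Shen} lifted the virtual class to the algebraic cobordism of Levine and Morel \cite{LM}. Lowrey and Sch\"urg \cite{LS} showed that algebraic cobordism can be presented with quasi-smooth derived schemes as generators. Their presentation, like that of Annala and Yokura \cite{AY}, adjoins formal negatives and imposes relations in addition to deformation. Here we use deformations only, and the main difficulty is the presence of stabilizers. We rely on the double point presentation of algebraic cobordism by Levine and Pandharipande \cite{LP} and on its extension to bundles by Lee and Pandharipande \cite{LeeP}. Liu \cite{Liu} has studied double point cobordism of smooth varieties with a group action, and found generators for finite abelian groups.

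The form of the answer is the one suggested by topology. Calculation by fixed loci is due to Conner and Floyd \cite{CF}, and the inversion of Euler classes to tom Dieck \cite{tD}. Our generators are adapted from those of Sinha \cite{Sinha}. Druschel \cite{Dru} computed oriented orbifold cobordism rationally, and the bordism of derived orbifolds has been developed by Pardon \cite{Pardon} and by Abouzaid and Bai \cite{AB}. A topological bordism does not give an algebraic family, however, and the basic step in the topological calculations is not available to us: one cannot cut a tubular neighborhood out of a projective stack. We replace this step with cyclic covers, which reduce the dimension of the locus with largest stabilizer, and with covers that split gerbes. The double point relation itself is obtained from deformations by means of Atiyah's simultaneous resolution of a surface node \cite{Atiyah}.

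Two questions are left open. We do not compute the torsion in $D(S)$. An example in Section~\ref{sec:torsion} shows that the integer $m$ is needed when the stabilizers are restricted as in the theorem. We also do not know whether the embeddability hypothesis can be dropped.

\subsection{Summary of the paper}

Section~\ref{sec:virtual} defines virtual stacks, their deformations, and the invariants $\chi_G$. In Section~\ref{sec:degen} we prove the double point relation and use it to express every virtual stack in terms of smooth stacks with obstruction bundles.

The proof of the theorem is an induction on the set of stabilizers. Let $G$ be one of the largest. Modulo stacks in which $G$ does not occur, Section~\ref{sec:stab} reduces the problem to global quotients by $G$, and Section~\ref{sec:actions} reduces these to an explicit list. The argument is completed in Section~\ref{sec:class}, and Section~\ref{sec:ex} contains examples.

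The results that we quote about resolution of singularities and algebraic cobordism are stated in the appendix.

\subsection{Notational conventions}

We fix an algebraically closed field $k$ of characteristic zero and a projective $k$-scheme $S$. Unless we say otherwise, a \emph{stack} is a separated Deligne--Mumford stack of finite type over $k$. It is \emph{projective} if its coarse moduli space is projective. Projective \emph{morphisms} are representable. A stack with a projective morphism to a projective stack is projective.

Smooth stacks and varieties need not be connected, and dimensions and ranks are only locally constant. Chow groups have rational coefficients. The projective bundle $\bP(F)$ parameterizes lines in $F$. We usually omit pullbacks of vector bundles from the notation.

The letter $\fF$ denotes a set of isomorphism classes of finite groups that is closed under passage to subgroups.

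\section{Virtual stacks} \label{sec:virtual}

\subsection{Presentations}

A \emph{presentation} $\bX=(P,X,N)$ consists of a smooth stack $P$, a closed substack $X$ with ideal $I$, a vector bundle $N$ on $X$, and a surjection $N^\vee\to I/I^2$. It determines a morphism of complexes in degrees $[-1,0]$,
\begin{equation}\label{eqn:obs}
[N^\vee\to\Omega_P|_X]\longrightarrow[I/I^2\to\Omega_P|_X]\simeq\tau_{\ge-1}\bL_X .
\end{equation}
This embeds the intrinsic normal stack of $X$ in the vector bundle stack $[N/T_P]$. It is therefore a perfect obstruction theory in the sense of \cite[Sections~3.2 and~4]{Wise}, and it has a virtual fundamental class \cite{BF}. The virtual tangent bundle is $T=T_P-N$.

\begin{definition}\label{def:virtual}
A \emph{virtual stack over $S$} is a projective stack $X$ with a morphism $X\to S$ and a morphism $E\to\tau_{\ge-1}\bL_X$ in the derived category that is isomorphic to~\eqref{eqn:obs} for some presentation.
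\end{definition}

The presentation is not part of the data. We will use two operations on presentations. If $Q\to P$ is a morphism of smooth stacks, and if $\sigma$ is a section of a vector bundle $F$ on $P$, we put
\begin{equation*}
\bX_Q=(Q,\ X\times_PQ,\ N),\qquad \bX\cap\{\sigma=0\}=(P,\ X\cap\sigma^{-1}(0),\ N\oplus F).
\end{equation*}

\begin{lemma}\label{lem:ambient}
Let $Q'\to Q\to P$ be morphisms of smooth stacks. Let $\sigma$ and $\sigma'$ be regular sections of vector bundles $F$ on $Q$ and $F'$ on $Q'$, and suppose that $Q'\to Q$ induces an isomorphism between their zero loci. Then $\bX_Q\cap\{\sigma=0\}$ and $\bX_{Q'}\cap\{\sigma'=0\}$ define isomorphic obstruction theories.
\end{lemma}
\begin{proof}
Let $Z$ be the common zero locus. Its conormal bundles are $F^\vee$ and $F'^\vee$, and the natural map $[F^\vee\to\Omega_Q]\to[F'^\vee\to\Omega_{Q'}]$ on $Z$ is a quasi-isomorphism because both complexes represent $\bL_Z$. Pull it back to $X\times_PZ$ and adjoin $N^\vee$ in degree $-1$ on both sides. The result is a quasi-isomorphism that is compatible with the maps~\eqref{eqn:obs}.
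\end{proof}

\subsection{Deformations}

\begin{definition}
A \emph{family} is a presentation $\bX=(P,X,N)$ with morphisms $t:P\to\bA^1$ and $X\to S$, such that $X\to\bA^1$ is proper and has projective fibers. Its \emph{fiber} at $c\in k$ is the virtual stack defined by $\bX\cap\{t=c\}$.

We write $D_\fF(S)$ for the set of isomorphism classes of virtual stacks over $S$ with stabilizers in $\fF$, modulo the equivalence relation generated by identifying the fibers of any family in which $X$ has stabilizers in $\fF$. It is a monoid under disjoint union. When $\fF$ contains all finite groups we write $D(S)$.
\end{definition}

Embedding $X$ in $P\times\bA^1$ by the graph of $t$, one sees that a family has a relative perfect obstruction theory over $\bA^1$ that restricts to the obstruction theories of its fibers. These are therefore deformations in the usual sense. As usual, $X$ is not required to be flat over $\bA^1$.

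A \emph{smooth pair} consists of a smooth projective stack $Q$ over $S$ and a vector bundle $V$ on $Q$. We write $\pair{Q,V}$ for the class of $(Q,Q,V)$. The pair is \emph{supported on} an $S$-stack $Z$ if there is a projective $S$-morphism $Q\to Z$.

\begin{lemma}\label{lem:basic}
Let $\bX=(P,X,N)$ present a virtual stack over $S$, and let $(Q,V)$ be a smooth pair.
\begin{enumerate}[label=(\roman*)]
\item The class of $\bX\cap\{\sigma=0\}$ does not depend on the section $\sigma$ of $F$.
\item If $X$ is regularly embedded in $P$, then $\bX$ has the same class as the presentation $(P,X,N_{X/P}\oplus N/N_{X/P})$.
\item The class $\pair{Q,V}$ does not change if $V$ is replaced by the associated graded bundle of a filtration by subbundles.
\item If a section of a bundle $F$ on $Q$ has smooth zero locus $Z$, then $\pair{Q,V\oplus F}=\pair{Z,V\oplus F/N_{Z/Q}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
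For (i), use the section $(1-t)\sigma+t\sigma'$ on $P\times\bA^1$. For (ii) and (iii), multiply the relevant extension classes by $t$. The fibers of these families are identified by Lemma~\ref{lem:ambient}. Assertion (iv) follows from (i) and (ii), since $[N_{Z/Q}^\vee\to\Omega_Q]\simeq\Omega_Z$.
\end{proof}

\subsection{Fixed stacks}

Let $G$ be a finite group. An object of $X^G$ is an object $x$ of $X$ with a homomorphism $G\to\Aut(x)$ that is injective at every geometric point. The projection $X^G\to X$ is finite. For a quotient by a finite group $\Gamma$ we have
\begin{equation}\label{eqn:fixed}
[U/\Gamma]^G=\Bigl[\ \coprod_{\varphi:G\hookrightarrow\Gamma}U^{\varphi(G)}\Big/\Gamma\Bigr].
\end{equation}
Every stack has this form \'etale locally on its coarse space, so $P^G$ is smooth when $P$ is.

The pullback to $X^G$ of a vector bundle $F$ on $X$ carries an action of $G$, and decomposes as $\bigoplus_\rho F_\rho\otimes\rho$. If $\bX$ is a presentation, then $X^G=X\times_PP^G$. The surjection from $N^\vee$ to the conormal sheaf of $X^G$ in $P^G$ factors through $N_1^\vee$, because $G$ acts trivially on that sheaf. We obtain a presentation $\bX^G=(P^G,X^G,N_1)$. As in \cite{GP}, its obstruction theory is the invariant part of the pullback of the obstruction theory of $X$, and so is independent of the presentation.

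This gives a meaning to~\eqref{eqn:chi}. The group $\Aut(G)$ acts on $X^G$, and it acts compatibly on $B_G$ by permuting the representations. Hence $\chi_G(X)$ lies in $A_*(S)\otimes B_G^{\Aut(G)}$. It vanishes unless $G$ is a subgroup of a stabilizer of $X$.

\begin{proposition}\label{prop:invariant}
Each $\chi_G$ is an additive function on $D_\fF(S)$.
\end{proposition}
\begin{proof}
If $\bX$ is a family then so is $\bX^G$, and its fibers are the fixed stacks of the fibers of $\bX$. The virtual class of the fiber at $c$ is the Gysin pullback $c^![X^G]^{\vir}$ \cite[Proposition~5.10]{BF}. The classes $T_\rho$ of the fiber are the restrictions of those of $X^G$, except that $T_1$ changes by a trivial bundle, and $b_1(\cO)=1$. Thus $\chi_G$ of the fiber is the restriction to $S\times\{c\}$ of a class in $A_*(S\times\bA^1)\otimes B_G$. This restriction does not depend on $c$.
\end{proof}

\section{Degenerations} \label{sec:degen}

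All of the identities in this section hold in $D_\fF(S)$ for any $\fF$ that contains the stabilizers of the given stacks, because every stack that we construct is representable over a given one.

\subsection{The double point relation}

\begin{proposition}\label{prop:dp}
Let $\bX=(P,X,N)$ be a family. Suppose that the divisor of $t$ on $P$ is $A+B$, where $A$ and $B$ are smooth and meet transversally. Let $R$ be the bundle $\bP(\cO(A)\oplus\cO)$ over $A\cap B$. Then
\begin{equation*}
[\bX\cap\{t=c\}]+[\bX_R]=[\bX_A]+[\bX_B]
\end{equation*}
for every $c\in k$.
\end{proposition}
\begin{proof}
The components of $P$ on which $t$ is constant form a family with an empty fiber, so we may discard them. We may also assume that $c$ is a nonzero regular value of $t$. Write $t=ab$, where $a$ and $b$ are equations for $A$ and $B$. These are sections of $\cO(A)$ and $\cO(-A)$, and they define a flat morphism from $P$ to the Artin stack $[\bA^2/\Gm]$, where the action has weights $(1,-1)$. We will construct two equivariant families over $\bA^2$ with a common fiber, and pull them back.

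Let $Y$ be the total space of $\cO(-1)^{\oplus2}$ over $\bP^1$, with coordinates $(u:v;p,q)$ of weights $(1,0;-1,0)$. Map $Y$ to $\bA^2$ by $(a,b)=(uq,vp)$. The first family is
\begin{equation*}
Z=\{pq=0\}\subset Y,\qquad\text{with parameter}\quad t'=up-vq .
\end{equation*}
It is flat over the $t'$-line. The fiber at $t'=1$ is the disjoint union of $\{p=0,\ vq=-1\}$ and $\{q=0,\ up=1\}$. These map isomorphically to the axes $\{b=0\}$ and $\{a=0\}$.

The divisor $Y'=\{t'=0\}\subset Y$ is the total space of $\cO(-2)$, with coordinates $(u:v;r)$, where $(p,q)=(vr,ur)$. On it $(a,b)=(u^2r,v^2r)$, and the fiber of $Z$ at $t'=0$ is $\{uvr^2=0\}$. This is also the fiber at $s=0$ of the second flat family,
\begin{equation*}
Z'=\{r(uvr-s)=0\}\subset Y'\times\bA^1,\qquad\text{with parameter}\quad s .
\end{equation*}
For $s\ne0$, the fiber of $Z'$ is the disjoint union of $\{r=0\}$, which is a copy of $\bP^1$ over the origin of $\bA^2$, and $\{uvr=s\}$, which maps isomorphically to $\{ab=s^2\}$.

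Let $Q\to P$ be the bundle with fiber $Y$ associated to $\cO(A)$. Consider the presentation
\begin{equation*}
\bX_Q\cap\{a=uq,\ b=vp,\ pq=0\}
\end{equation*}
with the function $t'$, and the presentation obtained from $Z'$ in the same way, with the function $s$. By flatness, the equations of each fiber form a regular section. Lemma~\ref{lem:ambient} therefore shows that the fibers at $t'=0$ and $s=0$ are isomorphic, that the fiber at $t'=1$ is $\bX_A\sqcup\bX_B$, and that the fiber at $s=\sqrt c$ is $\bX_R\sqcup(\bX\cap\{t=c\})$.

It remains to check that these are families. The map $(up,uq,vp,vq):Y\to\bA^4$ is projective. On $Z$ we have $up\,(up-t')=0$ and $vq=up-t'$, so $Z$ is projective over $\{ab=0\}\times\bA^1$. Its pullback to $X$ is therefore projective over $X_0\times\bA^1$, where $X_c$ denotes the fiber of $X$ at $c$. On $Y'$ we have $(uvr)^2=ab$, so $Z'$ is projective over $\{ab(ab-s^2)=0\}$. Its pullback is projective over $\{t(t-s^2)=0\}\subset X\times\bA^1$, which is proper over the $s$-line. By the descriptions above, each of its fibers is projective over $X_0$ or over $X_0\sqcup X_{s^2}$.
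\end{proof}

\begin{corollary}\label{cor:group}
The monoid $D_\fF(S)$ is a group.
\end{corollary}
\begin{proof}
Let $P$ be the blowup of $\bP^1\times\bA^1$ at a point over $0$, with exceptional curve $B$. The proposition, applied to $(P,P,\cO(B))$, gives
\begin{equation*}
2\pair{\bP^1,\cO}=\pair{\bP^1,\cO(1)}+\pair{\bP^1,\cO(-1)} .
\end{equation*}
By Lemma~\ref{lem:basic}~(iv), $\pair{\bP^1,\cO}$ is the class of the empty scheme and $\pair{\bP^1,\cO(1)}$ is the class of a point. Multiplying all of these families by a presentation $\bX$, we find that $\bX\times(\bP^1,\bP^1,\cO(-1))$ is an inverse to $\bX$.
\end{proof}

\begin{corollary}\label{cor:blowup}
Let $\bX=(P,X,N)$ present a virtual stack and let $Z$ be a smooth closed substack of $X$. Then $[\bX]-[\bX_{\Bl_ZP}]$ is a difference of smooth pairs supported on $Z$.
\end{corollary}
\begin{proof}
Apply the proposition to the pullback of $\bX$ to $\Bl_{Z\times0}(P\times\bA^1)$. The exceptional divisor and the bundle $R$ are smooth and projective over $Z$. Since $Z\subset X$, the pullbacks of $\bX$ to them are smooth pairs.
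\end{proof}

\subsection{Smooth pairs}

Let $\Delta$ be an effective Cartier divisor in a smooth stack $P$. Assume that $\Delta$ is projective and is equipped with a map to $S$ and a vector bundle $V$. We write $\pair{\Delta,V}$ for the class of $(P,\Delta,\cO(\Delta)\oplus V)$. This agrees with our earlier notation when $\Delta$ is smooth.

\begin{lemma}\label{lem:peel}
Suppose that $\Delta=A+\Delta'$, with $A$ smooth and $\Delta'$ effective. Then $\pair{\Delta,V}-\pair{\Delta',V}$ is a difference of smooth pairs supported on $A$.
\end{lemma}
\begin{proof}
Let $\mathcal P=\Bl_{A\times0}(P\times\bA^1)$, let $\mathcal A$ be the strict transform of $A\times\bA^1$, and let $\mathcal D$ be the sum of $\mathcal A$ and the pullback of $\Delta'$. Then $\mathcal D$ is contained in the pullback of $\Delta$, so it is projective over $\Delta\times\bA^1$. We apply Proposition~\ref{prop:dp} to the family $(\mathcal P,\mathcal D,\cO(\mathcal D)\oplus V)$.

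The general fiber is $\pair{\Delta,V}$. The strict transform of $P\times0$ is disjoint from $\mathcal A$, so it contributes $\pair{\Delta',V}$. Each of the other two terms is the zero locus of a section of $\cO(\mathcal D)$ in a smooth pair $(Q,V)$, where $Q$ is a $\bP^1$-bundle over $A$. By Lemma~\ref{lem:basic}~(i), its class is $\pair{Q,V\oplus\cO(\mathcal D)}$.
\end{proof}

The next argument follows the strategy used for derived schemes in \cite{LS}.

\begin{proposition}\label{prop:generate}
The class of a virtual stack $X$ is an integral combination of smooth pairs supported on $X$.
\end{proposition}
\begin{proof}
Choose a presentation. The components of $P$ that are contained in $X$ already give smooth pairs. On the others, we principalize the ideal of $X$ (Appendix~\ref{sec:res}). By Corollary~\ref{cor:blowup}, this reduces us to the case where $X$ is a sum $\Delta$ of smooth divisors, with repetitions allowed. By Lemma~\ref{lem:basic}~(ii), its class has the form $\pair{\Delta,V}$. Now remove the summands of $\Delta$ one at a time, using Lemma~\ref{lem:peel}.
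\end{proof}

\subsection{Finite covers}

We will need the following version of the degree formula of \cite{LM}.

\begin{lemma}\label{lem:degree}
Let $(R,V)$ be a smooth pair with $R$ connected, let $T\subsetneq R$ be a closed substack, and let $R'$ be a closed substack of a projective bundle $\bP(F)$ over $R$. Let
\begin{equation*}
p=\sum_{i=0}^mc_i\,y_0^{m-i}y_1^i
\end{equation*}
be a binary form whose coefficients are sections of a line bundle on $R$. Suppose that, over $R\smallsetminus T$, the section $c_m$ is invertible and the divisor $\{p=0\}\subset R\times\bP^1$ is \'etale and isomorphic to $R'$. Then there is a smooth stack $R''$, projective over $R'$, such that $m\pair{R,V}-\pair{R'',V}$ is an integral combination of smooth pairs supported on~$T$.
\end{lemma}
\begin{proof}
We calculate modulo smooth pairs supported on $T$. By principalization and Corollary~\ref{cor:blowup}, we may assume that the divisor of $c_m$ is a sum of smooth divisors.

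Let $\Delta$ and $\Delta_0$ be the divisors of $p$ and of $c_m\prod_{i=1}^m(y_1-iy_0)$ in $R\times\bP^1$. Then $\pair{\Delta,V}=\pair{\Delta_0,V}$ by Lemma~\ref{lem:basic}~(i). By Lemma~\ref{lem:peel} we may remove the divisor of $c_m$ from $\Delta_0$. This leaves $m$ disjoint copies of $R$, so $\pair{\Delta_0,V}\equiv m\pair{R,V}$.

The divisor $\Delta$ is smooth away from $T$. After blowing up smooth centers that lie in it and over $T$, we may therefore assume that it is a sum of smooth connected divisors with normal crossings. Blowing up their intersections, we may also assume that those not lying over $T$ are disjoint. We remove the others by Lemma~\ref{lem:peel}. This gives $\pair{\Delta,V}\equiv\pair{R_1,V}$, where $R_1$ is smooth and projective over $R$, and the preimage of $R\smallsetminus T$ is dense in $R_1$ and isomorphic to its preimage in $R'$.

This isomorphism is given by a line subbundle of $F$ away from $T$. Its saturation on $R_1$ is reflexive of rank one, and hence invertible. Let $R''$ be a principalization of the ideal along which this invertible subsheaf fails to be a subbundle. Then $R''$ maps to $R'$, and $\pair{R'',V}\equiv\pair{R_1,V}$ by Corollary~\ref{cor:blowup}.
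\end{proof}

\section{Stabilizers} \label{sec:stab}

In this section and the next, $\fF$ is finite and nonempty. We put
\begin{equation*}
n=\prod_{H\in\fF}|H|\,|\Aut(H)|
\end{equation*}
and fix a subring $\Lambda\subset\bQ$ that contains $1/n$. Let $G$ be a member of $\fF$ of largest order, and let $\fF'=\fF\smallsetminus\{G\}$. We write $D=D_\fF(S)\otimes\Lambda$, and $D'\subset D$ for the image of $D_{\fF'}(S)\otimes\Lambda$. Note that $\chi_G$ vanishes on $D'$.

\begin{proposition}\label{prop:quotients}
The $\Lambda$-module $D/D'$ is generated by the classes $\pair{[U/G],V}$, where $U$ is a smooth projective variety with an action of $G$.
\end{proposition}

By Proposition~\ref{prop:generate} it is enough to treat a smooth pair $(Q,V)$, and we do this in the two lemmas below.

Call a point a \emph{$G$-point} if its stabilizer is isomorphic to $G$. A representable morphism between stacks with stabilizers in $\fF$ takes $G$-points to $G$-points. The $G$-points of $Q$ are the image of $Q^G$, so they form a reduced closed substack $Z$. \'Etale locally on the coarse space, near a $G$-point, we have $Q=[U/G]$ and $Z=U^G\times BG$. Therefore $Z$ is smooth, it is a gerbe over its coarse space $\overline Z$, and the stabilizers have no nonzero invariants in the fibers of its normal bundle.

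\subsection{Concentration}

\begin{lemma}\label{lem:concentrate}
Modulo $D'$, the class $\pair{Q,V}$ is a $\Lambda$-linear combination of smooth pairs supported on $Z$.
\end{lemma}
\begin{proof}
Let $\widetilde Q=\Bl_ZQ$, let $E$ be the exceptional divisor, and let $s$ be the section of $\cO(E)$ that defines it. A $G$-point of $\widetilde Q$ is an invariant line in a fiber of the normal bundle of $Z$. Its stabilizer therefore acts nontrivially on the fiber of $\cO(E)$. On the other hand, $\cO(nE)$ descends to the coarse space of $\widetilde Q$. Choose a very ample line bundle $L$ on that space such that $M^{\otimes n}$ descends to a very ample bundle, where $M=L(E)$.

By Corollary~\ref{cor:blowup}, it suffices to prove the assertion of the lemma for every smooth pair $(R,V)$ supported on $\widetilde Q$. Let $\Sigma$ be the image of the $G$-points of $R$ in the coarse space of $\widetilde Q$. We use induction on $\dim\Sigma$. If $\Sigma$ is empty then $\pair{R,V}\in D'$. We may assume that $R$ is connected. We may also assume that it does not map into $E$, for otherwise it is supported on $Z$.

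Choose sections $a$ of $L$ and $g$ of $M^{\otimes n}$ that do not vanish identically on $R$ or on any irreducible component of $\Sigma$. Let $R'$ be the cyclic cover $\{y^n=g\}$ of $R$ in the total space of $M$. We apply Lemma~\ref{lem:degree} with
\begin{equation*}
p=(sa)^ny_1^n-g\,y_0^n,\qquad T=\{sag=0\},
\end{equation*}
the isomorphism away from $T$ being $y=sa\,y_1/y_0$. This expresses $n\pair{R,V}$ in terms of smooth pairs supported on $R'$ or on $T$.

The stabilizer of a $G$-point of $R'$ fixes $y$ and acts nontrivially on the fiber of $M$. Hence $y=0$ at that point, and so $g=0$. The inductive hypothesis therefore applies to pairs supported on $R'$. A connected smooth pair supported on $T$ maps into one of $\{s=0\}$, $\{a=0\}$, and $\{g=0\}$. In the first case it is supported on $Z$, and in the other two the inductive hypothesis applies again.
\end{proof}

\subsection{Gerbes}

\begin{lemma}\label{lem:gerbe}
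A smooth pair $(R,V)$ supported on $Z$ is a $\Lambda$-linear combination of classes of the form $\pair{[U/G],V'}$, with $U$ a smooth projective $G$-variety.
\end{lemma}
\begin{proof}
We may assume that $R$ is connected. Its image in $\overline Z$ is then an integral projective variety $W$, and we use induction on $\dim W$.

We first construct a generically finite morphism of integral projective varieties $W'\to W$, whose degree is invertible in $\Lambda$, such that
\begin{equation*}
Z\times_{\overline Z}W'\simeq W'\times BG .
\end{equation*}
The band of the gerbe becomes trivial on an $\Out(G)$-torsor, and we pass to an irreducible component of this torsor. Gerbes with trivialized band are classified by the second \'etale cohomology of the center of $G$ \cite[IV.3.3.3]{Giraud}. It is therefore enough to kill a class in $H^2(-,\mu_l)$, where $l$ divides $|G|$.

The image of such a class in the Brauer group of the function field is split by an extension whose degree divides a power of $l$, because period and index have the same prime factors. Pass to a smooth projective model of this extension that dominates the given variety. Its Brauer group injects into that of its function field, so the class now comes from a line bundle by the Kummer sequence. That line bundle is a difference of very ample ones. As in \cite{BG}, a very ample bundle becomes an $l$-th power on an irreducible component of the pullback of the coordinatewise $l$-th power map of a projective space. The degree of such a component divides a power of $l$. This completes the construction of $W'$.

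Choose a primitive element for $k(W')$ over $k(W)$ and clear the denominators of its minimal polynomial. We obtain a binary form $p$ on $W$ that satisfies the hypotheses of Lemma~\ref{lem:degree} for $R'=R\times_WW'$, with $T$ the preimage of a proper closed subset of $W$. The inductive hypothesis applies to the pairs supported on $T$. The stack $R''$ is representable over $W'\times BG$, so $R''=[U/G]$ for a smooth algebraic space $U$. Since $U$ is finite over the coarse space of $R''$, it is a projective variety.
\end{proof}

\section{Finite group actions} \label{sec:actions}

\subsection{Equivariant pairs}

A \emph{$G$-pair} $(U,V)$ over $S$ is a smooth projective $G$-variety $U$ with an invariant map to $S$ and an equivariant vector bundle $V$. Let $\Phi(S)$ be the $\Lambda$-module generated by the isomorphism classes of $G$-pairs, with disjoint union as sum, subject to the following relations.
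\begin{enumerate}[label=(R\arabic*)]
\item The bundle $V$ may be replaced by the associated graded bundle of a filtration by equivariant subbundles.
\item If an invariant section of $F$ has smooth zero scheme $Z$, then $(U,V\oplus F)=(Z,V\oplus F/N_{Z/U})$.
\item Let $\mathcal U$ be a smooth $G$-variety with an equivariant bundle $V$ and an invariant projective morphism to $S\times\bA^1$. If the fiber over $0$ is a transverse union $A+B$ of smooth invariant divisors, and $c$ is a regular value, then $(\mathcal U_c,V)+(R,V)=(A,V)+(B,V)$, with $R$ as in Proposition~\ref{prop:dp}.
\item If $U^G$ is empty, then $(U,V)=0$.
\end{enumerate}
These relations are stable under the product $(U,V)\cdot(U',V')=(U\times U',V\oplus V')$. Therefore $\Phi(\pt)$ is a ring and $\Phi(S)$ is a module over it. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:dp}, there is a homomorphism
\begin{equation*}
q:\Phi(S)\to D/D',\qquad (U,V)\mapsto\pair{[U/G],V},
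\end{equation*}
and it is surjective by Proposition~\ref{prop:quotients}.

\begin{remark}\label{rem:cobordism}
Let $U$ be a smooth projective $G$-variety and let $Y$ be a projective scheme with trivial action. Suppose that $U\times Y$ has an invariant map to $S$ and an equivariant bundle $V$. By (R3) and \ref{fact:LP}, the rule $[Z\to Y]\mapsto(U\times Z,V)$ defines an $\Omega_*(k)$-linear map $\Omega_*(Y)\to\Phi(S)$.
\end{remark}

For a nontrivial irreducible representation $\rho$ and an integer $i\ge0$, we define two elements of $\Phi(\pt)$. The first is
\begin{equation*}
\beta_{\rho,i}=(\bP^i,\ \rho\otimes\cO(1)),
\end{equation*}
where $G$ acts trivially on $\bP^i$. The second, $\gamma_{\rho,i}$, has no obstruction bundle. If $\dim\rho>1$, it is the class of $\bP(k^{i+1}\oplus\rho)$. If $\rho$ is a character of order $l$, it is $1/l$ times the class of the Fermat hypersurface
\begin{equation*}
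\{y^l=x_0^l+\dots+x_{i+1}^l\}\subset\bP(k^{i+2}\oplus\rho).
\end{equation*}
In both cases the fixed locus has dimension $i$ and normal bundle $\rho\otimes\cO(1)$. It is $\bP^i$ in the first case and a hypersurface of degree $l$ in the second.

\begin{lemma}\label{lem:euler}
We have $\beta_{\rho,0}\,\gamma_{\rho,0}=1$.
\end{lemma}
\begin{proof}
Let $U$ be the variety that defines $\gamma_{\rho,0}$, and let $A\subset U$ be the divisor of the first invariant coordinate $x_0$. It is smooth and has no fixed points. Apply (R3) to $\Bl_{A\times0}(U\times\bA^1)$ and the bundle $\rho\otimes\cO(\mathcal A)$, where $\mathcal A$ is the strict transform of $A\times\bA^1$. Two of the terms map to $A$ and vanish by (R4). What remains is $(U,\rho\otimes\cO(1))=(U,\rho)$.

The projection $\cO(-1)\to\rho$ is an invariant section of $\rho\otimes\cO(1)$ that vanishes transversally at the fixed points and nowhere else. By (R2), $(U,\rho)$ is the number of fixed points of $U$.
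\end{proof}

Let $\Lambda[\beta]$ be the polynomial ring on symbols $\beta_{\rho,i}$, with the $\beta_{\rho,0}$ inverted. By the lemma and Remark~\ref{rem:cobordism}, there is a homomorphism
\begin{equation*}
\Theta:\Omega_*(S)\otimes_\bZ\Lambda[\beta]\to\Phi(S).
\end{equation*}

\begin{proposition}\label{prop:theta}
The map $\Theta$ is surjective.
\end{proposition}
\begin{proof}
Consider first a pair $(U,V)$ in which $G$ acts trivially on $U$, so that $V=\bigoplus V_\rho\otimes\rho$. By \ref{fact:PB}, the fundamental class in $\Omega_*(U)$ is pushed forward from the fiber product of the flag bundles of the $V_\rho$. By Remark~\ref{rem:cobordism} and (R1), we may therefore assume that $V=\bigoplus_jL_j\otimes\rho_j$ for line bundles $L_j$.

Write each $L_j$ as a difference of very ample bundles. Then $V$ is pulled back from $Y=S\times\prod_j(\bP^N\times\bP^N)$. By \ref{fact:PB} and Remark~\ref{rem:cobordism}, the pair $(U,V)$ is a combination of products of classes from $\Omega_*(S)$ with pairs of the form $(\bP^a\times\bP^b,\ \rho_j\otimes\cO(1,-1))$. By \ref{fact:LeeP}, each of these pairs is an $\Omega_*(k)$-linear combination of the pairs $(\bP^i,\rho_j\otimes\cO(1))$. Such a pair is $\beta_{\rho_j,i}$ if $\rho_j$ is nontrivial, and is $\bP^{i-1}$ by (R2) if $\rho_j$ is trivial. So $(U,V)$ is in the image of $\Theta$.

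For a general pair we use induction on $\dim U$. The direct image of $\cO_U$ on the quotient variety $U/G$ is $\cO\oplus\mathcal M$, where $\mathcal M$ has no invariants. The ideal of the smooth subscheme $U^G$ is generated by the functions $h-gh$ with $g\in G$, that is, by $\mathcal M$. Choose a very ample bundle $L$ on $U/G$ such that $\mathcal M\otimes L$ is globally generated, and put $W=H^0(\mathcal M\otimes L)^\vee$. Then $W^G=0$, and $W\otimes L$ has an invariant section on $U$ with zero scheme $U^G$. By (R2) and the first part of the proof,
\begin{equation}\label{eqn:twisted}
(U,\ V\oplus(W\otimes L))\in\operatorname{im}\Theta .
\end{equation}

We must remove the twist by $L$. Let $\varphi:U\to\bP^N$ be the invariant morphism defined by $L$. Let $Y=\bP^N\times\bP^N$, and let $\mathcal Q$ be the tautological quotient bundle on the first factor. Applied to the bundle
\begin{equation*}
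V\oplus(L\otimes\mathcal Q)\oplus(W\otimes\cO(0,1))
\end{equation*}
on $U\times Y$, Remark~\ref{rem:cobordism} gives a map $\theta:\Omega_*(Y)\to\Phi(S)$. The bundle $L\otimes\mathcal Q$ on $U\times\bP^N$ has an invariant section that vanishes transversally along the graph of $\varphi$. By (R2), $\theta$ takes the diagonal $\delta$ of $Y$ to the class~\eqref{eqn:twisted}. Similarly, if $\bP^i\subset\bP^N$ is a general linear subspace, it is transverse to $\varphi$ by Bertini's theorem, and
\begin{equation*}
\theta[\bP^i\times\bP^j]=(\varphi^{-1}(\bP^i),V)\cdot(\bP^j,W\otimes\cO(1)).
\end{equation*}
For $i<N$ this is in the image of $\Theta$, by induction and the first part of the proof.

By \ref{fact:PB}, we can write $[\delta]=\sum a_{ij}[\bP^i\times\bP^j]$ with $a_{ij}\in\Omega_{N-i-j}(k)$. For $j>0$ the coefficient $a_{Nj}$ has negative degree and vanishes. Projection to the first factor shows that $a_{N0}=1$. It follows that $(U,V)\cdot(\pt,W)$ is in the image of $\Theta$. Since $W^G=0$, the element $(\pt,W)$ is a product of the $\beta_{\rho,0}$, and these are invertible.
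\end{proof}

\subsection{Characteristic numbers}

For a $G$-pair with structure map $f:U\to S$, define
\begin{equation*}
\psi(U,V)=f_*\Bigl(c_{\mathrm{top}}(V_1)\prod_\rho b_\rho\bigl(V_\rho-(T_U)_\rho\bigr)\cap[U^G]\Bigr)\in A_*(S)\otimes B_G .
\end{equation*}
This is multiplicative for products of pairs. By~\eqref{eqn:fixed},
\begin{equation}\label{eqn:average}
\chi_G\pair{[U/G],V}=\frac1{|G|}\sum_{\alpha\in\Aut(G)}\alpha\,\psi(U,V).
\end{equation}
Let $B_1=\bQ[b_{1,1},b_{1,2},\dots]$. From the definition we have $\psi(\gamma_{\rho,0})=b_{\rho,0}^{-1}$ and
\begin{equation}\label{eqn:triangular}
\psi(\beta_{\rho,i})\in b_{\rho,i}+\sum_{j<i}B_1\,b_{\rho,j}.
\end{equation}
On varieties with trivial action and no bundle, $\psi$ is the map $\Omega_*(S)\to A_*(S)\otimes B_1$ of \ref{fact:Chow}. Thus $\psi$ induces an $\Aut(G)$-equivariant homomorphism
\begin{equation*}
\Psi:\Omega_*(S)\otimes_\bZ\Lambda[\beta]\to A_*(S)\otimes B_G .
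\end{equation*}
By \ref{fact:Chow} and~\eqref{eqn:triangular}, $\Psi$ is an isomorphism if $\Lambda=\bQ$. If $S$ is a point then $\Psi$ is injective for every $\Lambda$, because $\Omega_*(k)$ is torsion free.

\begin{proposition}\label{prop:step}
The map $\chi_G:D/D'\to A_*(S)\otimes B_G^{\Aut(G)}$ is bijective if $\Lambda=\bQ$, and it is injective if $S$ is a point.
\end{proposition}
\begin{proof}
The map $q\Theta$ is surjective. It is also $\Aut(G)$-invariant, because composing an action with an automorphism of $G$ does not change the quotient stack. The image of a monomial under $\Theta$ is represented by a product of the pairs used to define $\Psi$, so~\eqref{eqn:average} gives
\begin{equation*}
\chi_G\,q\Theta(\xi)=\frac1{|G|}\,\Psi\Bigl(\sum_{\alpha\in\Aut(G)}\alpha\xi\Bigr).
\end{equation*}
This proves surjectivity when $\Lambda=\bQ$. If the left side vanishes and $\Psi$ is injective, then $\sum_\alpha\alpha\xi=0$. Applying $q\Theta$, we get $|\Aut(G)|\,q\Theta(\xi)=0$, and $|\Aut(G)|$ is invertible in $\Lambda$.
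\end{proof}

\section{Classification} \label{sec:class}

\begin{proposition}\label{prop:main}
\begin{enumerate}[label=(\roman*)]
\item For every $\fF$, the map
\begin{equation*}
(\chi_G):D_\fF(S)\otimes\bQ\to\bigoplus_{G\in\fF}A_*(S)\otimes B_G^{\Aut(G)}
\end{equation*}
is an isomorphism.
\item If $\fF$ is finite, an element of $D_\fF(\pt)$ on which every $\chi_G$ vanishes is killed by a power of $n=\prod_{G\in\fF}|G|\,|\Aut(G)|$.
\end{enumerate}
\end{proposition}
\begin{proof}
A stack has only finitely many isomorphism classes of stabilizers. Both sides of (i) are therefore colimits over the finite subsets of $\fF$ that are closed under passage to subgroups, and we may assume that $\fF$ is finite. We use induction on its cardinality, the empty case being trivial. Take $\Lambda=\bQ$ for (i) and $\Lambda=\bZ[1/n]$ for (ii), and choose $G$ and $\fF'$ as in Section~\ref{sec:stab}.

If all of the invariants of $x\in D$ vanish, then by Proposition~\ref{prop:step} it is the image of an element of $D_{\fF'}(S)\otimes\Lambda$. That element has the same invariants as $x$, so it is zero by induction. For surjectivity, Proposition~\ref{prop:step} gives an element with any prescribed value of $\chi_G$. By induction, we can correct its other invariants by adding an element of $D'$, and this does not change $\chi_G$.
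\end{proof}

To obtain the second paragraph of the theorem in the introduction, let $\fF$ consist of the subgroups of the stabilizers of $X$ and $X'$. If their invariants agree, then $m[X]=m[X']$ in $D_\fF(S)$ for some $m$. By Corollary~\ref{cor:group} no group completion is involved, so this equality is witnessed by a chain of families. For projective schemes over a point, $n=1$ and hence $m=1$.

\subsection{Universal formulas}

\begin{corollary}\label{cor:universal}
Let $\lambda$ assign a rational number to every virtual stack. Suppose that $\lambda$ is additive in disjoint unions and constant in families. Then
\begin{equation*}
\lambda(X)=\sum_G\int_{[X^G]^{\vir}}p_G ,
\end{equation*}
where $p_G$ is a polynomial in the Chern classes of the $T_\rho$ that depends only on $G$ and on the ranks of the $T_\rho$. If the $p_G$ are required to be $\Aut(G)$-invariant and homogeneous of degree $\operatorname{rank}T_1$, they are unique.
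\end{corollary}
\begin{proof}
By Proposition~\ref{prop:main}, $\lambda=\sum_G\lambda_G\circ\chi_G$ for unique $\Aut(G)$-invariant linear forms $\lambda_G$ on $B_G$. Fix the rank $r_\rho$ of each $T_\rho$. The corresponding part of $\chi_G$ lies in the span of those monomials that have total degree $-r_\rho$ in the variables $b_{\rho,i}$ for each $\rho\ne1$, and that have weight $r_1$ when $b_{\rho,i}$ is given weight $i$. These finite dimensional subspaces decompose $B_G$ as a direct sum. By the theory of symmetric functions, the coefficients of these monomials in $\prod b_\rho(-T_\rho)$ are a basis for the polynomials of degree $r_1$ in the Chern classes of the $T_\rho$.
\end{proof}

\subsection{Removing the obstruction theory}

Define $u_{\rho,i}\in B_G$ by
\begin{equation*}
\sum_iu_{\rho,i}x^i=\Bigl(\sum_ib_{\rho,i}x^i\Bigr)^{-1},
\end{equation*}
and let $B_G^+\subset B_G$ be the subalgebra that they generate. It contains $B_1$ and each $b_{\rho,0}^{-1}$. It does not contain $b_{\rho,0}$ when $\rho$ is nontrivial.

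\begin{corollary}\label{cor:smooth}
An element of $D_\fF(S)\otimes\bQ$ is a linear combination of classes $\pair{Q,0}$ of smooth unobstructed stacks if and only if its invariant $\chi_G$ lies in $A_*(S)\otimes B_G^+$ for every $G$.
\end{corollary}
\begin{proof}
On a smooth unobstructed stack each $T_\rho$ is a vector bundle, so $b_\rho(-T_\rho)$ has coefficients in $B_G^+$. The condition is therefore necessary.

Conversely, we have $\psi(\gamma_{\rho,i})\in u_{\rho,i}+\sum_{j<i}B_1u_{\rho,j}$. The products of the $\gamma_{\rho,i}$ with classes in $\Omega_*(S)$ are unobstructed, and their images under $\psi$ span $A_*(S)\otimes B_G^+$. Given an element that satisfies the condition, choose $G$ of largest order with $\chi_G\ne0$. By~\eqref{eqn:average}, we can make $\chi_G$ vanish by subtracting a combination of classes $\pair{[U/G],0}$. This preserves the condition, and it changes the invariants only for subgroups of $G$. After finitely many steps all of the invariants vanish, and Proposition~\ref{prop:main} applies.
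\end{proof}

\section{Examples} \label{sec:ex}

\subsection{Classifying stacks}

For the sign representation $\rho$ of $\mu_2$, we have
\begin{equation*}
\chi_1\pair{B\mu_2,\rho}=0,\qquad\chi_{\mu_2}\pair{B\mu_2,\rho}=\tfrac12b_{\rho,0}.
\end{equation*}
This is the example from the introduction. By Corollary~\ref{cor:smooth}, no nonzero multiple of it is a combination of smooth unobstructed stacks.

For a finite group $\Gamma$ and the trivial obstruction theory, $\chi_G(B\Gamma)$ is the number of injections $G\to\Gamma$ divided by $|\Gamma|$. The stacks
\begin{equation*}
BS_3\sqcup BS_3\sqcup\pt\qquad\text{and}\qquad B\mu_2\sqcup B\mu_2\sqcup B\mu_3
\end{equation*}
both have $\chi_1=4/3$, $\chi_{\mu_2}=1$, and $\chi_{\mu_3}=2/3$. Their invariants agree for every abelian group, but $\chi_{S_3}$ is $2$ for the first and $0$ for the second. The iterated inertia stacks involve only abelian subgroups, so integrals over them do not suffice for the classification.

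\subsection{Torsion} \label{sec:torsion}

Let $\fF=\{1,\mu_2\}$. The weighted projective line $\bP(2,2)$ and the product $\bP^1\times B\mu_2$ have the same invariants $\chi_1$ and $\chi_{\mu_2}$. We show that their classes in $D_\fF(\pt)$ are different.

Let $(P,X,N)$ be a presentation in which $X$ has stabilizers in $\fF$. After shrinking $P$, the stack $P^{\mu_2}$ is a $\mu_2$-gerbe over a smooth algebraic space, and the presentation $\bX^{\mu_2}$ descends to that space. The coarse space of $X^{\mu_2}$ therefore has a virtual class with \emph{integer} coefficients. When $X$ is projective, pair the one-dimensional part of this class with the class of the gerbe in $H^2(-,\mu_2)$. The result is an element of $\bZ/2$.

In a family with stabilizers in $\fF$, these one-dimensional classes are the fibers of a two-dimensional cycle that is proper over $\bA^1$. The degree of an \'etale cohomology class is constant in a flat proper family of curves, so we have defined a function on $D_\fF(\pt)$. Its value is $0$ on the trivial gerbe and $1$ on $\bP(2,2)$, which is the gerbe of square roots of $\cO(1)$.

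\subsection{Stable maps}

The following standard construction shows that the embeddability hypothesis holds for the usual moduli spaces.

\begin{proposition}\label{prop:embed}
Let $\mathcal X$ be a quasi-smooth derived Deligne--Mumford stack whose classical truncation $X$ is projective. Suppose that $\mathcal X$ has a vector bundle $F$ of rank $r$ on whose fibers the stabilizers act faithfully, and a line bundle $L$ such that a power of $L|_X$ descends to an ample bundle on the coarse space. Then $X$, with the obstruction theory induced by $\mathcal X$, is a virtual stack.
\end{proposition}
\begin{proof}
Only finitely many of the coherent sheaves $\pi_i\cO_{\mathcal X}$ are nonzero. By Serre vanishing on the coarse space, if $W$ is a vector bundle on $\mathcal X$ and $m$ is large and divisible, then every section of $W\otimes L^{\otimes m}$ on $X$ lifts to $\mathcal X$.

We can therefore extend a projective embedding of the coarse space to a map $\mathcal X\to\bP^N$. Together with $F$, it gives a map to the Artin stack $\mathcal B=\bP^N\times B\!\GL_r$. The restriction $X\to\mathcal B$ is affine. Indeed, \'etale locally on the coarse space, the frame bundle of $F$ is the quotient of an affine scheme by a free action of a finite group. Hence $X$ has a closed embedding in the total space of a vector bundle $W$ on $\mathcal B$. After embedding $W$ in a sum of copies of $W(m)$ with $m$ large, we may assume that this embedding extends to $\mathcal X$.

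The points of $X$ are closed in $W$ and have finite stabilizers. They therefore lie in the open substack $P\subset W$ of points that are stable for $\GL_r$ relative to $\bP^N$, which is a smooth separated Deligne--Mumford stack. The map $\mathcal X\to P$ is a quasi-smooth closed embedding, so $N^\vee=\bL_{\mathcal X/P}[-1]|_X$ is a vector bundle that surjects onto the conormal sheaf of $X$. Then $(P,X,N)$ is the required presentation.
\end{proof}

Let $Y$ be a smooth projective variety. The stack $\overline M_{g,n}(Y,\beta)$ has a quasi-smooth derived enhancement that induces its usual obstruction theory \cite{STV}. Let $\pi$ be the universal curve, with marked points $p_i$, and let $\mathcal L=\omega_\pi(\sum p_i)\otimes\cO_Y(3)$. For large $m$, the stabilizers act faithfully on the vector bundle $\pi_*\mathcal L^{\otimes m}$, and the determinant of a suitable bundle of this form is ample \cite[Section~4.3]{FP}. Thus $\overline M_{g,n}(Y,\beta)$ is a virtual stack over $S=Y^n$. Its fixed stack for $G$ parameterizes stable maps with a faithful action of $G$. By the theorem, the classes~\eqref{eqn:chi} on these stacks determine its deformation class up to torsion.

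\appendix

\section{Resolution and cobordism}

\subsection{Principalization} \label{sec:res}

We use Hironaka's theorem in the following form \cite{Wlo}, \cite[Chapter~3]{Kollar}. Let $I$ be an ideal on a smooth stack $P$ that is nonzero on every component. There is a sequence of blowups with smooth centers, each lying in the zero locus of the pullback of $I$, after which $I$ becomes the ideal of a sum of smooth divisors whose support has normal crossings.

The references construct this sequence for schemes, compatibly with smooth morphisms. The compatibility implies that the construction descends to Deligne--Mumford stacks. By comparison with the origin in $\bA^1$, it also implies that the centers are divisors over the open substack where $I$ defines a smooth divisor. Blowing up a smooth divisor has no effect, so we may assume that all of the centers avoid that open substack.

\subsection{Algebraic cobordism}

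Let $\Omega_*$ denote algebraic cobordism and let $Y$ be a projective scheme. We use the following facts.
\begin{enumerate}[label=(C\arabic*), ref=(C\arabic*)]
\item \label{fact:LP} The group $\Omega_*(Y)$ is generated by the smooth projective varieties over $Y$, subject to additivity and the double point relation \cite[Theorem~1]{LP}. The ring $\Omega_*(k)$ is the Lazard ring, a polynomial ring over $\bZ$ on generators of positive degree \cite[Theorem~4.3.7]{LM}.
\item \label{fact:PB} Products with the linear subspaces $\bP^0,\dots,\bP^N$ give an isomorphism from $\Omega_*(Y)^{\oplus(N+1)}$ to $\Omega_*(Y\times\bP^N)$. Pushforward from a projective bundle over $Y$ is surjective \cite[Section~3.5]{LM}.
\item \label{fact:LeeP} Modulo the double point relations in which a line bundle is given on the total space, every smooth projective variety with a line bundle is an $\Omega_*(k)$-linear combination of the pairs $(\bP^i,\cO(1))$ with $i\ge0$ \cite[Theorem~2]{LeeP}.
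\item \label{fact:Chow} The rule $[f:Z\to Y]\mapsto f_*(b_1(-T_Z)\cap[Z])$ defines an isomorphism from $\Omega_*(Y)\otimes\bQ$ to $A_*(Y)\otimes\bQ[b_{1,1},b_{1,2},\dots]$ \cite[Sections~4.1 and~4.5]{LM}.
\end{enumerate}

\begin{thebibliography}{LeeP}

\bibitem[AB]{AB} M.~Abouzaid and S.~Bai, \emph{Bordism and resolution of singularities}, arXiv:2412.04451.

\bibitem[AY]{AY} T.~Annala and S.~Yokura, \emph{Bivariant algebraic cobordism with bundles}, Algebr. Geom. \textbf{10} (2023).

\bibitem[Ati]{Atiyah} M.~F. Atiyah, \emph{On analytic surfaces with double points}, Proc. Roy. Soc. London Ser. A \textbf{247} (1958).

\bibitem[BF]{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997).

\bibitem[BG]{BG} S.~Bloch and D.~Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. \textbf{12} (1971).

\bibitem[CF]{CF} P.~E. Conner and E.~E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

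\bibitem[tD]{tD} T.~tom Dieck, \emph{Bordism of $G$-manifolds and integrality theorems}, Topology \textbf{9} (1970).

\bibitem[Dru]{Dru} K.~S. Druschel, \emph{Oriented orbifold cobordism}, Pacific J. Math. \textbf{164} (1994).

\bibitem[FG]{FG} B.~Fantechi and L.~G\"ottsche, \emph{Riemann--Roch theorems and elliptic genus for virtually smooth schemes}, Geom. Topol. \textbf{14} (2010).

\bibitem[FP]{FP} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997.

\bibitem[Gir]{Giraud} J.~Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem[GP]{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999).

\bibitem[Kol]{Kollar} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. \textbf{166}, Princeton Univ. Press, 2007.

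\bibitem[Kon]{Kon} M.~Kontsevich, \emph{Enumeration of rational curves via torus actions}, The moduli space of curves, Progr. Math. \textbf{129}, Birkh\"auser, 1995.

\bibitem[LeeP]{LeeP} Y.-P. Lee and R.~Pandharipande, \emph{Algebraic cobordism of bundles on varieties}, J. Eur. Math. Soc. \textbf{14} (2012).

\bibitem[LM]{LM} M.~Levine and F.~Morel, \emph{Algebraic cobordism}, Springer, 2007.

\bibitem[LP]{LP} M.~Levine and R.~Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. \textbf{176} (2009).

\bibitem[LT]{LT} J.~Li and G.~Tian, \emph{Virtual moduli cycles and Gromov--Witten invariants of algebraic varieties}, J. Amer. Math. Soc. \textbf{11} (1998).

\bibitem[Liu]{Liu} C.~L. Liu, \emph{Equivariant algebraic cobordism and double point relations}, arXiv:1110.5282.

\bibitem[LS]{LS} P.~Lowrey and T.~Sch\"urg, \emph{Derived algebraic cobordism}, J. Inst. Math. Jussieu \textbf{15} (2016).

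\bibitem[Par]{Pardon} J.~Pardon, \emph{Orbifold bordism and duality for finite orbispectra}, Geom. Topol. \textbf{27} (2023).

\bibitem[STV]{STV} T.~Sch\"urg, B.~To\"en, and G.~Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. \textbf{702} (2015).

\bibitem[She]{Shen} J.~Shen, \emph{Cobordism invariants of the moduli space of stable pairs}, J. Lond. Math. Soc. \textbf{94} (2016).

\bibitem[Sin]{Sinha} D.~Sinha, \emph{Computations of complex equivariant bordism rings}, Amer. J. Math. \textbf{123} (2001).

\bibitem[Wis]{Wise} J.~Wise, \emph{Obstruction theories and virtual fundamental classes}, arXiv preprint, 2011.

\bibitem[W{\l}o]{Wlo} J.~W{\l}odarczyk, \emph{Simple Hironaka resolution in characteristic zero}, J. Amer. Math. Soc. \textbf{18} (2005).

\end{thebibliography}

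\end{document}
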